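\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cv}{\mathsf{v}}
\newcommand{\cs}{\mathsf{s}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\Co}{\textsl{Co}}
\newcommand{\vfn}{V^{f\natural}}
\newcommand{\orb}{/\!\!/}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Ra}{\mathrm{R}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{stheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{Conway Moonshine and an Extremal Superconformal\\ Field Theory of Central Charge 36}
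\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a unitary self-dual $N=1$ super vertex operator algebra of central charge $c=36$ in which the vacuum is the only superconformal primary of weight less than $c/24$. Witten proposed such extremal theories, for $c=12k$, as duals of pure supergravity in three dimensions. Examples with $k=1$ and $k=2$ date from the 1980s, and $k=3$ was the first open case.

Our theory is an orbifold of three copies of the Conway moonshine module by a Frobenius group of order $768$. It has seven Neveu--Schwarz primaries of weight exactly $c/24$. We show that the divisibility predicted by topological modular forms allows no smaller number. A variant of the construction gives a self-dual super vertex operator algebra of central charge $36$ and minimal weight $2$, which attains H\"ohn's bound.
\end{abstract}

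\tableofcontents

\section{Introduction}\label{sec:intro}

This article constructs an extremal holomorphic $N=1$ superconformal field theory of central charge $36$.

The problem comes from three-dimensional gravity, and the method from moonshine. Duncan and Mack-Crane \cite{DM2} showed that the Conway moonshine module reduces the computation of twined K3 elliptic genera to linear algebra in dimension $24$. We use the same reduction to design an orbifold that has no light states.

\subsection{Extremal Theories}

Let $V$ be a self-dual (i.e.\ holomorphic) $N=1$ super vertex operator algebra of central charge $c=12k$. In Witten's proposal \cite{Wit} for pure supergravity, the superconformal primaries of $V$ other than the vacuum represent black holes, so their weights should be no less than the {\em threshold} $c/24=k/2$. Say that $V$ is {\em extremal} if this holds (cf.\ \cite{Wit,Yos}). Write $s$ for the number of primaries in $V$ of weight exactly $k/2$. Then $k$ and $s$ determine the partition functions $Z_\NS$ and $Z_\Ra$ of the Neveu--Schwarz and Ramond sectors.

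For $k=1$ the Conway moonshine module is extremal \cite{FLM,Dun}. For $k=2$ there is the theory of Dixon--Ginsparg--Harvey \cite{DGH}. Analogues with more supersymmetry have been found at these same central charges \cite{CDDHKW,BDFK}. To our knowledge no example with $k=3$ has been given, for any value of $s$.

When $k=3$ the requirement is that $V$ have no vectors of weight $\frac12$ or $1$. The usual way to remove such vectors is to orbifold a lattice theory by $-1$, but this is possible only when the rank is divisible by $8$ (cf.\ \cite{GJF,KY}). We prove the following by a different route.

\begin{stheorem}[\ref{thm:main}]
There is a unitary extremal $N=1$ super vertex operator algebra of central charge $36$ with $s=7$. Its partition functions are
\begin{gather*}
Z_\NS=q^{-3/2}+8+33606\,q^{1/2}+1843200\,q+\ldots,\qquad
Z_\Ra=88+3686400\,q+\ldots,
\end{gather*}
and its Witten index is $\pm72$.
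\end{stheorem}

We also obtain a self-dual super vertex operator algebra of central charge $36$ with no vectors of weight $\frac12$, $1$ or $\frac32$ (Theorem \ref{thm:two}). Its minimal weight meets the upper bound $\lfloor c/24\rfloor+1$ of H\"ohn \cite{Hoe2}.

\subsection{Topological Modular Forms}

The strictest form of Witten's proposal asks for $s=0$. We do not construct such a theory, and none is expected to exist. Indeed, the Stolz--Teichner conjecture \cite{ST} predicts that the Witten index at central charge $12k$ is divisible by $24/\gcd(k,24)$ (cf.\ \cite{GJF,LP}). Lin--Pei \cite{LP} applied this prediction to extremal bosonic theories, and Yoshida \cite{Yos} has deduced from it that $s$ must be odd for infinitely many odd $k$.

For $k=3$ we sharpen the latter conclusion to $s\equiv7\bmod 8$ (Proposition \ref{prop:opt}). So, granting the prediction, our theory has the least possible $s$. This optimality statement is the only conditional result in the paper.

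\subsection{Conway Moonshine}

We take two things from \cite{DM1,DM2}. The first is that the Conway group $\Co_0$ lifts to the spin group of a $24$-dimensional space $\fa$, and so acts on both sectors of the Conway moonshine module at once, preserving supersymmetry. The second is that all the resulting graded traces can be read off from eigenvalues on $\fa$. The description of the module by $D_4$ triality in \S11 of \cite{DM2} also underlies our division of $\fa$ into three octads.

The relevant elements of $\Co_0$ are the involutions with Frame shapes $1^82^8$, $2^{16}/1^8$ and $2^{12}$. Their twisted sectors have no states below the threshold, and they form elementary abelian groups that fix no vector of weight $1$. But the class $2^{12}$ is anomalous. So a group of such involutions can be gauged on three copies of the module only if each of its elements has shape $2^{12}$ on an even number of copies. We arrange this by matching the nine octads with the nine points of the projective line over $\FF_8$. Adjoining a cyclic permutation of the copies brings $s$ down to $7$.

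Orbifolds of tensor powers of the Conway moonshine module were studied by Albert--Kaidi--Lin \cite{AKL}, and theories of small Witten index are constructed in \cite{GJF,Pei}. The aim in those works is to control the index, whereas we must control the light spectrum. Our anomaly condition is the divisibility by $8$ that governs framed vertex operator algebras \cite{LY}.

\subsection{Organization}

Sections \ref{sec:lat} to \ref{sec:conway} collect what we need on lattices, vertex algebras, orbifolds and the Conway moonshine module. We define our group in \S\ref{sec:group} and analyze its twisted sectors in \S\ref{sec:twist}. The main theorem is proved in \S\ref{sec:main}, and its optimality is discussed in \S\ref{sec:thr}. Appendix \ref{sec:table} tabulates the threshold states and gives an independent check on their number.

\section{Lattices}\label{sec:lat}

A reference for this section is \cite{CS}. For $n\in\{4,12\}$ identify $D_n^*/D_n$ with the four-group $\{0,\cv,\cs,\cc\}$, where $\cv$ is the class of $(1,0,\ldots,0)$ and $\cs$ is the class of $(\frac12,\ldots,\frac12)$. Write $[\xi]$ for the class of $\xi$. A vector has odd square-length exactly when its class is non-zero. For $n=12$ the minimal square-lengths in $\cv$, $\cs$, $\cc$ are $1$, $3$, $3$.

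Let $L$ be the set of $(\xi_0,\xi_1,\xi_2;\mu)\in (D_{12}^*)^3\oplus D_4^*$ such that
\begin{gather}\label{eq:L}
[\xi_0]\equiv[\xi_1]\equiv[\xi_2]\bmod\langle\cs\rangle,\qquad
[\mu]=[\xi_0]+[\xi_1]+[\xi_2].
\end{gather}
An even number of these four classes are non-zero, so $L$ is an even lattice. It contains $D_{12}^3\oplus D_4$ with index $16$, so it is unimodular, of rank $40$.

Set $\Omega:=\ZZ/3\times\FF_8$, and call $\{j\}\times\FF_8$ the {\em $j$-th octad}. Let $\mathcal T$ be the space of functions $f:\Omega\to\FF_2$ that are affine on each octad and satisfy $\sum_jf(j,t)=0$ for all $t\in\FF_8$. The affine functions on $\FF_8$ form an extended Hamming code, so Turyn's construction exhibits $\mathcal T$ as a subcode of a binary Golay code. Build the Leech lattice $\Lambda$ from this Golay code in the usual way. Then for $f\in\mathcal T$ the map
\begin{gather}\label{eq:sign}
e_p\mapsto(-1)^{f(p)}e_p,\qquad p\in\Omega,
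\end{gather}
on the standard basis belongs to $\Co_0=\operatorname{Aut}(\Lambda)$.

\section{Vertex Algebra}\label{sec:va}

A vertex operator algebra is {\em strongly rational} if it is simple, rational, $C_2$-cofinite, of CFT type, and isomorphic to its contragredient. We call a (super) vertex operator algebra {\em self-dual} if its even part is strongly rational and it is its own only irreducible module. Odd vectors always have weight in $\ZZ+\frac12$. An {\em $N=1$ element} is a vector $\gamma$ of weight $\frac32$ with
\begin{gather}
\gamma_{(0)}\gamma=2\omega,\qquad\gamma_{(1)}\gamma=0,\qquad\gamma_{(2)}\gamma=\tfrac{2c}{3}\mathbf 1,
\end{gather}
where $\omega$ is the Virasoro element.

In order to use only bosonic orbifold theory we pass from central charge $36$ to central charge $40$. Let $W$ be a self-dual vertex operator algebra of central charge $40$ that contains the lattice vertex operator algebra $V_{D_4}$, and write
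\begin{gather}\label{eq:dec}
W=\bigoplus_{d\in\{0,\cv,\cs,\cc\}}W[d]\otimes V_{D_4+d}.
\end{gather}
Weights in $W[d]$ are taken with respect to the Virasoro element of the commutant $W[0]$. They lie in $\ZZ$ for $d=0$, and in $\ZZ+\frac12$ otherwise. The next result goes back to H\"ohn \cite{Hoe1}. For a modern treatment see \cite{HM}, together with \cite{CM,CKM} for the statements on commutants.

\begin{proposition}\label{prop:fold}
The algebra $W[0]$ is strongly rational, its module category is the reverse of that of $V_{D_4}$, and its irreducible modules are the $W[d]$. For $d\neq0$ the sum $W[0]\oplus W[d]$ is a self-dual super vertex operator algebra of central charge $36$, whose Ramond sector is the sum of the other two modules. The even part of its tensor product with the free fermion algebra $V_{D_4}\oplus V_{D_4+d}$ is the sum of the corresponding two terms of (\ref{eq:dec}). Every unitary self-dual super vertex operator algebra of central charge $36$ arises in this way.
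\end{proposition}

In particular, an automorphism of $W$ that fixes $V_{D_4}$ pointwise induces an automorphism of $W[0]\oplus W[d]$.

Let $\chi_d(\tau):=\tr_{W[d]}q^{L(0)-3/2}$, where $q=e^{2\pi i\tau}$, and let $n_d$ be the dimension of the weight $\frac32$ subspace of $W[d]$. For $W[0]\oplus W[\cs]$ we have $Z_\NS=\chi_0+\chi_\cs$ and $Z_\Ra=\chi_\cv+\chi_\cc$. The Ramond supertrace is $\pm(\chi_\cv-\chi_\cc)$, and is called the {\em Witten index} when it is constant. The following computation is essentially that of \cite{Wit}.

\begin{lemma}\label{lem:sum}
Suppose that no $W[d]$ contains a non-zero vector of weight $\frac12$ or $1$. Then $n_\cv+n_\cs+n_\cc=96$, and $\chi_d-\chi_{d'}=n_d-n_{d'}$ for $d,d'\neq0$. Also,
\begin{align}
\chi_0+\chi_\cs&=q^{-3/2}+n_\cs+33606\,q^{1/2}+1843200\,q+\ldots,\label{eq:NS}\\
\chi_\cv+\chi_\cc&=96-n_\cs+3686400\,q+\ldots\label{eq:R}
\end{align}
\end{lemma}
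\begin{proof}
By Proposition \ref{prop:fold} we have $\chi_d(-1/\tau)=\frac12\sum_{d'}\pm\chi_{d'}(\tau)$, with a minus sign exactly when $d$ and $d'$ are distinct and non-zero. The map $\tau\mapsto\tau+1$ negates $\chi_0$ and fixes the other $\chi_d$. So for $d,d'\ne0$ the function $\chi_d-\chi_{d'}$ is modular of level one and bounded at the cusp, hence constant.

The function $Z:=\chi_0+\chi_\cs$ is invariant for $\tau\mapsto-1/\tau$ and $\tau\mapsto\tau+2$. These maps generate a genus zero group with two cusps, and with principal modulus
\begin{gather*}
K:=\frac{\eta(\tau)^{48}}{\eta(\tau/2)^{24}\eta(2\tau)^{24}}-24
=q^{-1/2}+276q^{1/2}+2048q+11202q^{3/2}+49152q^2+\ldots
\end{gather*}
At the second cusp we have $Z(1-1/\tau)=-\chi_\cv(\tau)-\chi_\cc(\tau)$, which is bounded. So $Z$ is a polynomial in $K$, and its first terms give $Z=K^3-828K-6144+n_\cs$. This is (\ref{eq:NS}). Substituting $K(1-1/\tau)=-24-4096\,\eta(2\tau)^{24}/\eta(\tau)^{24}$ we get (\ref{eq:R}), whose constant term is $n_\cv+n_\cc$.
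\end{proof}

\section{Orbifolds}\label{sec:orb}

Let $W$ be a self-dual vertex operator algebra and let $G$ be a finite solvable group of automorphisms of $W$. Write $W(g)$ for the irreducible $g$-twisted module, and assume that its weights are positive for $g\neq1$. Then $W^G$ is strongly rational \cite{CM}. Its module category is the Drinfeld center of $\operatorname{Vec}_G^\alpha$ for a class $\alpha\in H^3(G,\CC^\times)$, the {\em anomaly}, which is compatible with restriction to subgroups \cite{DNR}.

Part 1 of the next theorem is from \cite{EMS}. The remaining parts describe the Lagrangian algebras attached to trivializations of $\alpha$ (cf.\ \cite{Dav,EG}), regarded as extensions of $W^G$ by means of \cite{HKL}.

\begin{theorem}\label{thm:orb}
With $W$ and $G$ as above, the following hold.
\begin{enumerate}
\item If $g$ has order $n$ then $\alpha$ is trivial on $\langle g\rangle$ if and only if the weights of $W(g)$ lie in $\frac1n\ZZ$.
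\item If $\alpha$ is trivial then the action of $G$ on $W$ extends to $\bigoplus_gW(g)$, in such a way that $h$ maps $W(g)$ to $W(hgh^{-1})$ compatibly with vertex operators, $g$ fixes the vectors of integer weight in $W(g)$, and
\begin{gather}
W\orb G:=\Big(\bigoplus_{g\in G}W(g)\Big)^G\simeq\bigoplus_{[g]}W(g)^{C_G(g)}
\end{gather}
is a self-dual vertex operator algebra extending $W^G$.
\item Given such an action and a $2$-cocycle $\psi$ on $G$ with values in $\CC^\times$, there is a second such action, in which the operator of $h\in C_G(g)$ on $W(g)$ is multiplied by $\psi(g,h)/\psi(h,g)$.
\item If $N$ is normal in $G$ then $G/N$ acts by automorphisms on $W\orb N$, and its fixed points form a subalgebra of $W\orb G$.
\end{enumerate}
\end{theorem}

For our group the anomaly can be tested one element at a time, by the following known fact.

\begin{lemma}\label{lem:detect}
Suppose that $|G|=3\cdot2^r$ and that a Sylow $2$-subgroup of $G$ is elementary abelian. If $\alpha$ is trivial on every subgroup of prime order then it is trivial.
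\end{lemma}
\begin{proof}
Cohomology is detected on Sylow subgroups, so it suffices to treat $\FF_2^r$. Restriction to the cyclic subgroups $\langle v\rangle$ defines a homomorphism from $H^3(\FF_2^r,\CC^\times)$ to the group of functions $\FF_2^r\to\FF_2$. It sends the cocycle $(x,y,z)\mapsto(-1)^{x_iy_jz_l}$ to the function $v\mapsto v_iv_jv_l$. So its image has order at least $2^m$, where $m=r+\binom r2+\binom r3$. By the K\"unneth formula $2^m$ is the order of $H^3(\FF_2^r,\CC^\times)$, so the homomorphism is injective.
\end{proof}

We also need two results on unitarity. The fixed points of a finite cyclic group of unitary automorphisms of a unitary self-dual vertex operator algebra are completely unitary, by Theorem 10.4 of \cite{Gui}. A simple CFT type extension of a completely unitary vertex operator algebra is a unitary extension, by \cite{CGGH}.

\begin{lemma}\label{lem:unitary}
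If $W$ is unitary, $G$ acts unitarily and $\alpha$ is trivial, then $W\orb G$ has a unitary structure extending that of $W^G$.
\end{lemma}
\begin{proof}
Let $N$ be a normal subgroup of prime index. By induction $W\orb N$ is a unitary extension of $W^N$. Let $g$ generate $G/N$, and let $g^*$ be its adjoint on $W\orb N$. Then $g^*g$ is a positive operator, and an automorphism that fixes $W^G$ pointwise. Such automorphisms form a finite group, since $W\orb N$ is a simple finite extension of $W^G$. So $g^*g=1$. By the first result above $(W\orb N)^{G/N}$ is completely unitary, and the second applies to its extension $W\orb G$.
\end{proof}

\section{The Conway Moonshine Module}\label{sec:conway}

Here we follow \S\S6--8 of \cite{DM2}. Let $A(\fa)$ be the Clifford module super vertex operator algebra of $\fa:=\Lambda\otimes_\ZZ\CC$, and let $A(\fa)_\tw$ be its canonically-twisted module. The boson-fermion correspondence gives
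\begin{gather}
A(\fa)=A_0\oplus A_\cv,\qquad A(\fa)_\tw=A_\cs\oplus A_\cc,\qquad A_d:=V_{D_{12}+d}.
\end{gather}
The group $\Spin(\fa)$ acts on each $A_d$. The weight $1$ subspace of $A_0$ is $\bigwedge^2\fa$, and the weight $\frac12$ subspace of $A_\cv$ is $\fa$. The weight $\frac32$ subspaces of $A_\cs$ and $A_\cc$ are the half-spin modules, of dimension $2048$.

\begin{theorem}[\cite{Dun,DM1}]\label{thm:conway}
The inclusion $\Co_0<\operatorname{SO}(\fa)$ has a unique lift $g\mapsto\widehat g$ to $\Spin(\fa)$. For a suitable labeling of the half-spin modules, the super vertex operator algebra $\vfn:=A_0\oplus A_\cs$ has an $N=1$ element $\gamma_0$ that is fixed by every $\widehat g$, and is real for the unitary structure.
\end{theorem}

Let $\lambda_1^{\pm1},\ldots,\lambda_{12}^{\pm1}$ be the eigenvalues of $g$ on $\fa$. The sum and difference of the traces of $\widehat g$ on the half-spin modules are
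\begin{gather}\label{eq:C}
C_{-g}=\prod_i(\nu_i+\nu_i^{-1}),\qquad C_g=\prod_i(\nu_i-\nu_i^{-1}),
\end{gather}
for suitable square roots $\nu_i$ of the $\lambda_i$. The same formulas hold, with four factors, for the spin group of an $8$-dimensional space. An eigenvalue $-1$ makes the first product vanish and an eigenvalue $1$ makes the second vanish, so we have the following.

\begin{lemma}\label{lem:trace}
If a rotation in dimension $8$ or $24$ has both $1$ and $-1$ as eigenvalues then its lifts to the spin group have trace zero on both half-spin modules.
\end{lemma}

\section{A Frobenius Group}\label{sec:group}

Let $\zeta\in\FF_4\subset\FF_{64}$ have order $3$, and regard $\FF_{64}$ as a plane over $\FF_8$. Multiplication by $\zeta$ has three orbits of length $3$ on the nine lines through the origin. Choose a line from each orbit. These three lines have spanning vectors $u_0,u_1,u_2$ with $u_0+u_1+u_2=0$, and the nine vectors $\zeta^iu_j$ span the nine lines.

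Set $H:=\FF_{64}\oplus\FF_4$ and $B:=0\oplus\FF_4$. For $x=(a,b)\in H$ define $f_x:\Omega\to\FF_2$ by
\begin{gather}
f_x(j,t):=\Tr_{\FF_{64}/\FF_2}(tu_ja)+\Tr_{\FF_4/\FF_2}(\zeta^jb).
\end{gather}
Since $\sum_ju_j=\sum_j\zeta^j=0$, the assignment $x\mapsto f_x$ is a homomorphism $H\to\mathcal T$. Let $g_x\in\Co_0$ be the corresponding sign change (\ref{eq:sign}). For $i\in\ZZ/3$ let $w_i(x)$ be the Hamming weight of $f_{\zeta^ix}$.

\begin{lemma}\label{lem:code}
The functions $f_x$ have the following properties.
\begin{enumerate}
\item The $24$ linear forms $x\mapsto f_x(p)$, for $p\in\Omega$, are distinct.
\item If $x\notin B$ then there is exactly one pair $(i,j)$ for which $f_{\zeta^ix}$ is constant on the $j$-th octad. Two of the $w_i(x)$ equal $12$, and the third is $8$ or $16$.
\item If $0\neq x\in B$ then each $f_{\zeta^ix}$ is $0$ on one octad and $1$ on the other two, so $w_i(x)=16$. If $y\in B\setminus\{0,x\}$ then $f_{\zeta^iy}$ is $1$ on the octad where $f_{\zeta^ix}$ is $0$.
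\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 holds because the trace form on $H$ is non-degenerate and the vectors $(tu_j,\zeta^j)$ are distinct.

The function $f_{\zeta^ix}$ is constant on the $j$-th octad exactly when $\Tr_{\FF_{64}/\FF_8}(\zeta^iu_ja)=0$, that is, when $\zeta^iu_ja\in\FF_8$. For $a\neq0$ this singles out one of the nine lines. A non-constant affine function on $\FF_8$ has weight $4$, and part 2 follows.

Part 3 holds because $1$ is the only non-zero element of $\FF_4$ with trace zero.
\end{proof}

From now on set $W:=V_L$, for $L$ as in (\ref{eq:L}). Then $W[d]$ is the sum of those $A_{d_0}\otimes A_{d_1}\otimes A_{d_2}$ for which the $d_i$ are congruent modulo $\langle\cs\rangle$ and have sum $d$. In particular,
\begin{gather}
U:=W[0]\oplus W[\cs]=\vfn\otimes\vfn\otimes\vfn.
\end{gather}
The group $\Spin(\fa)^3$ acts on $W$, and we let $x\in H$ act as $(\widehat g_x,\widehat g_{\zeta x},\widehat g_{\zeta^2x})$.

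Now $W$ is a simple current extension of $A_0^{\otimes3}\otimes V_{D_4}$ by a group of exponent $2$. A cyclic permutation of the three copies of $A_0$ preserves the set of summands, so it extends to $W$. The fourth power of any extension is an extension of order $3$, which we denote by $\rho$. Conjugation by $\rho$ acts on $H$ as multiplication by $\zeta^{\pm1}$, so
\begin{gather}
G:=H\rtimes\langle\rho\rangle
\end{gather}
is a Frobenius group of order $768$. The centralizer of a non-trivial element of $H$ is $H$, and every element outside $H$ is conjugate to $\rho$ or $\rho^{-1}$.

The action of $G$ on $W$ is faithful and fixes $V_{D_4}$ pointwise. It is also unitary: $H$ lies in the compact form of $\Spin(\fa)^3$, and $\rho^*\rho$ is a positive automorphism fixing $A_0^{\otimes3}\otimes V_{D_4}$, hence trivial. Regard $\gamma_0$ as an element of the first factor of $U$. Then
\begin{gather}\label{eq:gamma}
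\gamma:=\gamma_0+\rho\gamma_0+\rho^2\gamma_0
\end{gather}
is an $N=1$ element of $U$, and is fixed by $G$ according to Theorem \ref{thm:conway}.

\section{Twisted Sectors}\label{sec:twist}

Since $G$ fixes $V_{D_4}$, each $W(g)$ decomposes as in (\ref{eq:dec}), with multiplicity spaces $W(g)[d]$. We now determine the vectors of weight at most $\frac32$ in these spaces, beginning with $g=1$.

\begin{proposition}\label{prop:untw}
No $W[d]^G$ has a non-zero vector of weight $\frac12$ or $1$. The weight $\frac32$ subspaces of $W[\cs]^G$ and $W[\cc]^G$ have dimensions $8$ and $0$, respectively.
\end{proposition}
\begin{proof}
The lowest weights of $W[\cv]$, $W[\cs]$ and $W[\cc]$ are $\frac32$, $\frac32$ and $\frac52$. The weight $1$ subspace of $W[0]$ is a sum of three copies of $\bigwedge^2\fa$. By part 1 of Lemma \ref{lem:code}, the group $H$ acts on each basis vector $e_p\wedge e_{p'}$ of each copy by a non-trivial character.

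The weight $\frac32$ subspace of $W[\cs]$ is induced to $G$ from the half-spin module for $H$. If $x\neq0$ then $0<w_0(x)<24$, so $\widehat g_x$ has trace zero on this module by Lemma \ref{lem:trace}. The invariants therefore have dimension $2048/256=8$.
\end{proof}

\begin{proposition}\label{prop:inv}
Let $0\neq x\in H$. Then the weights of $W(x)$ are positive and lie in $\frac12\ZZ$. If $x\notin B$ then all weights of the $W(x)[d]$ are at least $2$. If $x\in B$ then they are at least $\frac32$.
\end{proposition}
\begin{proof}
In $\Spin(\fa)^3$ the element $x$ is conjugate to $e^{2\pi i\kappa(0)}$, for a vector $\kappa=(\kappa_0,\kappa_1,\kappa_2;0)$ in which $\kappa_i$ has $w_i(x)/2$ coordinates equal to $\pm\frac12$, and the rest equal to $0$. (Changing one sign in $\kappa_i$ exchanges the two lifts of $g_{\zeta^ix}$.) We have $2\kappa\in L$ because $x$ has order $2$. So we may identify $W(x)$ with $V_{L+\kappa}$, whose weights lie in $\frac12|\kappa|^2+\frac12\ZZ$. By Lemma \ref{lem:code},
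\begin{gather}
\tfrac12|\kappa|^2=\tfrac1{16}\big(w_0(x)+w_1(x)+w_2(x)\big)\in\{2,\tfrac52,3\}.
\end{gather}

Let $\xi_i\in D_{12}^*$. The number of coordinates of $\xi_i+\kappa_i$ that lie in $\ZZ+\frac12$ is $w_i(x)/2$ or $12-w_i(x)/2$, so
\begin{gather}\label{eq:bound}
\tfrac12|\xi_i+\kappa_i|^2\geq
\begin{cases}
w_i(x)/16&\text{if $[\xi_i]\in\{0,\cv\}$,}\\
(24-w_i(x))/16&\text{if $[\xi_i]\in\{\cs,\cc\}$.}
\end{cases}
\end{gather}
The right hand side is $\frac34$ when $w_i(x)=12$, and is at least $\frac12$ when $w_i(x)$ is $8$ or $16$. Summing over $i$ and applying Lemma \ref{lem:code} we obtain the stated bounds.
\end{proof}

\begin{proposition}\label{prop:rho}
The weights of $W(\rho^{\pm1})$ lie in $\frac13\ZZ$. The weights of $W(\rho^{\pm1})[d]$ are at least $\frac43$ for $d=0$, at least $\frac32$ for $d=\cv$, and at least $\frac{11}6$ for $d\in\{\cs,\cc\}$.
\end{proposition}
\begin{proof}
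The automorphism $\rho$ lifts the isometry of $L$ that permutes the $\xi_i$ cyclically. On the vectors $e^\beta$ with $\beta$ fixed by this isometry, $\rho$ acts by a character of order dividing $3$. This character is trivial on $2\beta$, since $2\beta\in D_{12}^3\oplus D_4$. So it is trivial, and $\rho$ is a standard lift.

The isometry has $24$ eigenvalues that are primitive cube roots of unity, so its vacuum energy is $\frac14\cdot24\cdot\frac13\cdot\frac23=\frac43$. By the construction of twisted modules in \cite{DL}, the space $W(\rho^{\pm1})$ is a sum of twisted Fock spaces, whose momenta are the projections of the vectors of $L$ to the fixed subspace. These projections have the form $(\xi/3,\xi/3,\xi/3;\mu)$ with $\xi=\xi_0+\xi_1+\xi_2$, and $[\xi]=[\mu]$ by (\ref{eq:L}). The corresponding Fock space has its weights in
\begin{gather}\label{eq:rhowt}
\tfrac43+\tfrac16|\xi|^2+\tfrac12|\mu|^2+\tfrac13\ZZ_{\geq0}.
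\end{gather}
These lie in $\frac13\ZZ$ because $|\xi|^2\equiv|\mu|^2\bmod2$. Removing the contribution of $V_{D_4}$, we see that each weight of $W(\rho^{\pm1})[d]$ is at least $\frac43+\frac16|\xi|^2$ for some $\xi\in D_{12}+d$. The bounds now follow from the minimal square-lengths given in \S\ref{sec:lat}.
\end{proof}

Propositions \ref{prop:inv} and \ref{prop:rho}, together with part 1 of Theorem \ref{thm:orb} and Lemma \ref{lem:detect}, show that the anomaly of $G$ is trivial. It remains to count the invariant vectors of weight $\frac32$ in the sectors twisted by $B$. The answer depends on the choice of action in Theorem \ref{thm:orb}.

\begin{proposition}\label{prop:B}
Let $0\neq x\in B$, and let $P_d$ be the weight $\frac32$ subspace of $W(x)[d]$. Then $(\dim P_\cs^H,\dim P_\cc^H)$ is $(0,8)$ or $(8,0)$. Each case occurs for some choice of action.
\end{proposition}
\begin{proof}
Let $\fa=\fa_i^+\oplus\fa_i^-$ be the eigenspace decomposition for $g_{\zeta^ix}$. The fixed space $\fa_i^+$ is spanned by an octad, by part 3 of Lemma \ref{lem:code}. The simply connected group $\Gamma:=\prod_i\Spin(\fa_i^+)\times\Spin(\fa_i^-)$ acts compatibly on $W$ and $W(x)$, by exponentiation of zero modes.

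Weight $\frac32$ is attained in (\ref{eq:bound}) exactly when each $[\xi_i]$ is $\cs$ or $\cc$, and each $\xi_i+\kappa_i$ has the shape $(0^8,(\pm\frac12)^4)$. By (\ref{eq:L}) the three classes $[\xi_i]$ are then equal to each other, and to $d$. So the groups $\Spin(\fa_i^-)$ act trivially on $P_\cs$ and $P_\cc$, and
\begin{gather}
P_\cs\simeq S_0\otimes S_1\otimes S_2,\qquad P_\cc\simeq S_0'\otimes S_1'\otimes S_2',
\end{gather}
where $S_i$ and $S_i'$ are the two half-spin modules for $\Spin(\fa_i^+)$. Both spaces have dimension $512$.

Let $y\in H$. Every function in $\mathcal T$ has even weight on each octad, so $y$ acts on $W$ as some element $\widetilde y\in\Gamma$. By Schur's lemma, $y$ acts on $W(x)$ as a scalar multiple of $\widetilde y$.

If $y\notin B$ then part 2 of Lemma \ref{lem:code} shows that $g_{\zeta^iy}$ has both $1$ and $-1$ as eigenvalues on $\fa_i^+$, for some $i$. So $y$ has trace zero on $P_\cs$ and $P_\cc$, by Lemma \ref{lem:trace}.

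If $y\in B\setminus\{0,x\}$ then $g_{\zeta^iy}$ is $-1$ on $\fa_i^+$ for all three $i$. A lift of $-1$ acts by opposite signs on $S_i$ and $S_i'$. So $y$ acts by opposite scalars on $P_\cs$ and $P_\cc$, and these scalars are $\pm1$ since $y$ has order $2$.

Finally, $x$ acts trivially on both spaces. For the tensor product of $P_d$ with the lowest weight space of $V_{D_4+d}$ has weight $2$, and $x$ fixes the vectors of integer weight in $W(x)$.

Thus $B$ acts trivially on one of $P_\cs$ and $P_\cc$, and by a non-trivial character on the other. The $H$-invariants of the first have dimension $4\cdot512/256=8$, and those of the second vanish.

The quotient of $G$ by $\FF_{64}\oplus0$ is the tetrahedral group $B\rtimes\langle\rho\rangle$. Let $\psi$ be the pullback to $G$ of a cocycle defining the binary tetrahedral group. The preimage of $B$ in that group is quaternion, so $\psi(x,y)/\psi(y,x)=-1$ for $y\in B\setminus\{0,x\}$. Modifying the action by $\psi$, as in part 3 of Theorem \ref{thm:orb}, therefore exchanges the two cases.
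\end{proof}

\section{Extremal Theories}\label{sec:main}

Let $M$ and $M'$ be the orbifolds $W\orb G$ for actions that realize the cases $(0,8)$ and $(8,0)$ of Proposition \ref{prop:B}, respectively. They are self-dual of central charge $40$ and contain $V_{D_4}$, so \S\ref{sec:va} applies to them.

\begin{proposition}\label{prop:count}
None of the spaces $M[d]$ and $M'[d]$ has a non-zero vector of weight $\frac12$ or $1$. The triple $(n_\cs,n_\cv,n_\cc)$ is $(8,80,8)$ for $M$, and $(16,80,0)$ for $M'$.
\end{proposition}
\begin{proof}
The first claim follows from Propositions \ref{prop:untw}, \ref{prop:inv} and \ref{prop:rho}. By the same propositions, the only conjugacy classes of $G$ that can contribute to $n_\cs$ or $n_\cc$ are $\{1\}$ and $B\setminus\{0\}$. The former contributes $(8,0)$ to $(n_\cs,n_\cc)$, and the contribution of the latter is given by Proposition \ref{prop:B}. In both cases $n_\cs+n_\cc=16$, so $n_\cv=80$ by Lemma \ref{lem:sum}.
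\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
The space $V:=M[0]\oplus M[\cs]$ is a unitary extremal $N=1$ super vertex operator algebra of central charge $36$ with $s=7$. Its partition functions are
\begin{gather*}
Z_\NS=q^{-3/2}+8+33606\,q^{1/2}+1843200\,q+\ldots,\qquad
Z_\Ra=88+3686400\,q+\ldots,
\end{gather*}
and its Witten index is $\pm72$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:fold}, $V$ is a self-dual super vertex operator algebra of central charge $36$. Since $W^G$ is a subalgebra of $M$ containing $V_{D_4}$, the algebra $U^G$ is a subalgebra of $V$, with the same Virasoro element. So the vector $\gamma$ of (\ref{eq:gamma}) is an $N=1$ element for $V$.

By Lemma \ref{lem:unitary}, $M$ has a unitary structure extending that of $W^G$. By Schur's lemma its Hermitian form and anti-linear involution factor across each summand $M[d]\otimes V_{D_4+d}$, as do the vertex operators. Since the free fermion algebra $V_{D_4}\oplus V_{D_4+\cs}$ is unitary, we obtain a unitary structure on $V$. It extends that of $U^G$, so $\gamma$ is real.

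By Proposition \ref{prop:count}, the only vectors in $V$ of weight less than $\frac32$ are the multiples of the vacuum. So $V$ is extremal, and a vector of weight $\frac32$ is a superconformal primary exactly when it is orthogonal to $\gamma$. Hence $s=n_\cs-1=7$. Lemma \ref{lem:sum} gives the partition functions, and shows that the Witten index is $\pm(n_\cv-n_\cc)=\pm72$.
\end{proof}

The second orbifold gives two further examples.

\begin{theorem}\label{thm:two}
The space $M'[0]\oplus M'[\cs]$ is a unitary extremal $N=1$ super vertex operator algebra of central charge $36$, with $s=15$ and Witten index $\pm80$. The space $M'[0]\oplus M'[\cc]$ is a self-dual super vertex operator algebra of central charge $36$ whose least positive weight is $2$.
\end{theorem}
\begin{proof}
The first statement is proved in the same way as Theorem \ref{thm:main}. The second follows from Propositions \ref{prop:fold} and \ref{prop:count}, because $n_\cc=0$ for $M'$.
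\end{proof}

\section{Threshold States}\label{sec:thr}

A holomorphic theory may be regarded as having a trivial supersymmetric right-moving sector. The Stolz--Teichner conjecture therefore constrains it whether or not it has an $N=1$ element, and makes the following prediction (cf.\ \cite{GJF,LP}). We have not used it so far, and we do not prove it.

\begin{conjecture}\label{conj:tmf}
If the Ramond supertrace of a unitary self-dual super vertex operator algebra of central charge $12k$ is constant, then it is divisible by $24/\gcd(k,24)$.
\end{conjecture}

\begin{proposition}\label{prop:opt}
Assume Conjecture \ref{conj:tmf} for $k=3$. Then every unitary extremal $N=1$ super vertex operator algebra of central charge $36$ has $s\equiv7\bmod8$. In particular, Theorems \ref{thm:main} and \ref{thm:two} realize the two smallest possible values of $s$.
\end{proposition}
\begin{proof}
Write the given algebra as $E[0]\oplus E[\cs]$, as in Proposition \ref{prop:fold}. On the Ramond sector $L(0)-\frac32$ is the square of the zero mode of the $N=1$ element, so it is non-negative. Thus Lemma \ref{lem:sum} applies to $E$.

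The three algebras $E[0]\oplus E[d]$ with $d\neq0$ have constant Ramond supertraces, given up to sign by the differences of $n_\cv$, $n_\cs$ and $n_\cc$. The conjecture makes these three numbers congruent modulo $8$. Their sum is $96$, so $3n_\cs\equiv0\bmod8$, and $s=n_\cs-1\equiv7\bmod8$.
\end{proof}

\appendix

\section{Computations}\label{sec:table}

Table \ref{tab} lists the contributions of the conjugacy classes of $G$ to the threshold states of $M$. For $M'$ the entries $0$ and $8$ under $n_\cs$ and $n_\cc$ in the second row are exchanged.

\begin{table}[ht]
\centering
\caption{Vectors of weight $\frac32$ in the spaces $M[d]$}\label{tab}
\def\arraystretch{1.3}
\begin{tabular}{cclccc}
elements&classes&Frame shapes on the three factors&$n_\cs$&$n_\cv$&$n_\cc$\\
\hline
$1$&$1$&$1^{24}$ on each&$8$&$32$&$0$\\
$B\setminus\{0\}$&$1$&$2^{16}/1^8$ on each&$0$&$0$&$8$\\
$H\setminus B$&$84$&$2^{12}$ on two; $1^82^8$ or $2^{16}/1^8$ on one&$0$&$0$&$0$\\
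$G\setminus H$&$2$&factors permuted&$0$&$48$&$0$\\
\hline
\end{tabular}
\end{table}

We obtained $n_\cv=80$ from modular invariance, so a direct count of this column tests the construction. The $H$-invariants in $\fa^{\otimes3}$ have a basis indexed by the triples of points $(j_i,t_i)\in\Omega$ with
\begin{gather}
\sum_i\zeta^{i+j_i}=0,\qquad\sum_it_i\zeta^iu_{j_i}=0.
\end{gather}
There are $6\cdot8=48$ such triples. The $24$ diagonal ones are fixed by $\rho$, so there are $32$ orbits. Each of the two classes outside $H$ contributes the $24$ minimal vectors of $D_{12}+\cv$, via (\ref{eq:rhowt}). The total is $32+48=80$, in agreement with Lemma \ref{lem:sum}.

\end{document}
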